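\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{crlr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{The weak commutativity construction for several copies of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weak commutativity, Kac--Moody algebras, finite simple groups, Schur multiplier}
\subjclass[2020]{20F05, 20D05, 17B67}

\begin{document}

\begin{abstract}
Let $\chi_n(H)$ be the group generated by $n$ copies of a group $H$, subject to the condition that the $n$ copies of each element commute. Sidki, Rocco and Oliveira expected $\chi_n(H)$ to be infinite for every finite non-cyclic $H$ and every $n\geq 4$. We prove this for solvable groups and disprove it in general. For a non-abelian finite simple group $H$ and $n \geq 3$, we show that $\chi_n(H)$ is infinite if and only if $H\simeq PSL_2(q)$ for some $q$. For all other simple groups it is a finite central extension of $H^{2^n-1}$, which we determine. The threshold $n=4$ comes from the analogous construction for Lie algebras, which turns an abelian Lie algebra into the nilradical of a parabolic subalgebra of a Kac--Moody algebra.
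\end{abstract}

\maketitle

\section{Introduction}

In \cite{Sidki}, Sidki attached to a group $H$ the group $\chi(H)$ generated by two copies of $H$ in which every element is required to commute with its own copy. He proved that $\chi(H)$ is finite whenever $H$ is. Solvability \cite{Sidki} and finite presentability \cite{BK1} also pass from $H$ to $\chi(H)$.

The definition makes sense for any number of copies. Given copies $H_1,\dots,H_n$ of $H$, write $h_i$ for the element of $H_i$ corresponding to $h$, and put
\[ \chi_n(H)=\langle H_1,\dots,H_n \mid [h_i,h_j]=1 \hbox{ for all } h\in H \hbox{ and all } i,j\rangle .\]
These groups were introduced by Sidki, Rocco and Oliveira \cite{SRO}. They showed that $\chi_3(H)$ is finite if $H$ is a $2$-generated finite abelian $p$-group with $p$ odd, and that $\chi_3(C_2\times C_2)$ is infinite. In their introduction they state the following expectation.
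\begin{equation}\label{E}
\hbox{\emph{If $H$ is finite and non-cyclic and $n\geq 4$, then $\chi_n(H)$ is infinite.}}
\end{equation}
Their results give \eqref{E} for the groups that map onto $C_2\times C_2$. We show here that \eqref{E} is true for all solvable groups and false for most simple groups.

Our starting point is the work of Mendon\c{c}a \cite{Men}, who moved weak commutativity to Lie algebras. There the defining relation can be polarized, and so becomes a bilinear identity. For a Lie algebra $\mf g$, let $\chi_n(\mf g)$ be generated by $n$ copies of $\mf g$ with the relations $[x_i,x_j]=0$ for $x \in \mf g$. When $\mf g$ is abelian, the polarized relations turn out to be Serre relations. Let $\Gamma_{m,n}$ be the graph consisting of a path $a_1,\dots,a_{m-1}$ and $n$ further vertices $b_1,\dots,b_n$, each joined only to $a_{m-1}$. For $m=1$ these $n$ vertices are isolated.

\begin{theorem}\label{T1}
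Let $V$ be an abelian Lie algebra of dimension $m \geq 1$ over a field of characteristic $0$. Let $\mf n$ be the positive part of the Kac--Moody algebra with diagram $\Gamma_{m,n}$. Then $\chi_n(V)$ is isomorphic to the ideal of $\mf n$ generated by the Chevalley generators at $b_1,\dots,b_n$. It is finite dimensional if and only if $m=1$, or $n\leq 2$, or $(m,n)=(2,3)$.
\end{theorem}

The smallest infinite cases are $(m,n)=(2,4)$ and $(3,3)$, and in both the diagram is the affine diagram $\tilde D_4$. This suggests looking for representations of degree $8$ over polynomial rings. We write such representations down in every characteristic and carry them over to groups.

\begin{theorem}\label{T2}
If $H$ is a finite group and $H/H''$ is not cyclic, then $\chi_n(H)$ is infinite for all $n\geq 4$.
\end{theorem}

\begin{crlr}
Let $H$ be a finite solvable group and let $n\geq 4$. Then $\chi_n(H)$ is finite if and only if $H$ is cyclic.
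\end{crlr}

The bound on $n$ is sharp, by the result of \cite{SRO} quoted above. For some groups three copies are enough.

\begin{theorem}\label{T3}
Let $F$ be an algebraically closed field. If there is a homomorphism $H\to PGL_2(F)$ whose image fixes no point of the projective line, then $\chi_n(H)$ is infinite for all $n\geq 3$.
\end{theorem}

Recall that $H$ is \emph{quasisimple} if it is perfect and $H/Z(H)$ is simple. Among finite quasisimple groups, Theorem \ref{T3} accounts for all the infinite cases.

\begin{theorem}\label{T4}
Let $H$ be a finite quasisimple group and let $n\geq 3$. If $H/Z(H)\simeq PSL_2(q)$ for some $q$, then $\chi_n(H)$ is infinite. Otherwise $\chi_n(H)$ is finite, and there is a central extension
\[ 1\to H_2(H;\mathbb Z)^{2^n-n-1}\to \chi_n(H)\to H^{2^n-1}\to 1.\]
\end{theorem}

For instance, $\chi_4(A_7)$ has order $2520^{15}\cdot 6^{11}$, so \eqref{E} fails.

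The proof of Theorem \ref{T4} rests on the fact that two weakly commuting copies of a superperfect group generate a quotient of its cube. This follows from the commutation $[D,L]=1$ of \cite{Sidki}, whose Lie form is the main tool of \cite{Men}. We show that a non-abelian centralizer in $H$ forces the cubes obtained from different pairs of copies to fit together. A theorem of Schmidt from 1970 then isolates $PSL_2(q)$, so the classification of finite simple groups is not needed.

Finiteness also survives a cyclic extension.

\begin{crlr}\label{C5}
Let $H$ be a finite group such that $H/H'$ is cyclic, $H'$ is quasisimple and $H'/Z(H')$ is not isomorphic to any $PSL_2(q)$. Then $\chi_n(H)$ is finite for all $n$.
\end{crlr}

We also decide the finiteness of $\chi_n(H)$ for all finite abelian $H$ and all $n$. We do not obtain a classification covering every finite group; the last section says what is missing.

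\section{Preliminaries on weak commutativity and central extensions}

Our convention is $[x,y]=xyx^{-1}y^{-1}$. Two homomorphisms $\alpha,\beta:H\to G$ \emph{weakly commute} if $[\alpha(h),\beta(h)]=1$ for all $h$. A surjection $H\to Q$ induces a surjection $\chi_n(H)\to\chi_n(Q)$, and killing the last copy maps $\chi_n(H)$ onto $\chi_{n-1}(H)$. If $H$ is cyclic, then $\chi_n(H)=H^n$.

A group is \emph{superperfect} if its first and second integral homology groups vanish. Finite direct products of superperfect groups are superperfect. The universal central extension $\tilde H$ of a perfect group $H$ is superperfect, and the kernel of $\tilde H\to H$ is $H_2(H;\mathbb Z)$, which is finite if $H$ is. We use the following standard facts. The first is in \cite[\S 6.9]{Weibel}, and the other two follow from the three subgroups lemma.

\begin{lemma}\label{central}
Let $G$ be a group.
\begin{enumerate}
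\item If $S$ is superperfect and $Z\leq Z(G)$, then every homomorphism $S\to G/Z$ has a unique lift to $G$.
\item If $G$ is perfect, then $G/Z(G)$ has trivial center.
\item If $A,B\leq G$, with $A$ perfect and $[A,B]\leq Z(G)$, then $[A,B]=1$.
\end{enumerate}
\end{lemma}

Index the factors of $H^{2^n-1}$ by the non-empty subsets $I$ of $\{1,\dots,n\}$. The \emph{diagonal representation} of \cite{SRO} is the homomorphism
\[\delta_n:\chi_n(H)\to H^{2^n-1}\]
such that the $I$-coordinate of $\delta_n(h_i)$ is $h$ if $i\in I$, and $1$ otherwise. The next lemma is a case of a result of Savchuk \cite[Appendix]{SRO}.

\begin{lemma}\label{onto}
If $H$ is perfect, then $\delta_n$ is surjective.
\end{lemma}

\begin{proof}
Let $I\neq J$ and $h\in H$. Some element of the image has $I$-coordinate $h$ and $J$-coordinate $1$. Indeed, take $\delta_n(h_i)$ if there is $i\in I\smallsetminus J$, and otherwise take $\delta_n(h_ih_j^{-1})$ with $i\in I$ and $j\in J\smallsetminus I$. Iterated commutators of such elements, one for each $J\neq I$, lie in the factor indexed by $I$. They generate it because $H$ is perfect.
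\end{proof}

Let $D$ and $L$ be the kernels of the natural maps $\chi_2(H)\to H\times H$ and $\chi_2(H)\to H$, the second of which sends $h_1$ and $h_2$ to $h$. Then $W=\ker\delta_2$ equals $D\cap L$, and $\chi_2(H)/DL\simeq H/H'$. Sidki proved that $[D,L]=1$ \cite[Lemma 4.1.6]{Sidki}, so $W$ is central in $DL$. For perfect $H$ the following consequence is known; see \cite[\S 4.4]{Sidki} and \cite[\S 2.1]{BK2}.

\begin{lemma}\label{two}
Suppose that $N=H'$ is perfect and $H/N$ is cyclic. Then $\langle N_1,N_2\rangle$ is normal in $\chi_2(H)$. If $H$ is superperfect, then $\delta_2:\chi_2(H)\to H^3$ is an isomorphism.
\end{lemma}

\begin{proof}
The normal closure $P$ of $N_1\cup N_2$ is perfect, so $P\leq DL$. Since $\chi_2(H)/P=\chi_2(H/N)$ is abelian, we have $W\leq D\leq P$. Thus $W$ is central in $P$. By Lemma \ref{onto}, both $P$ and $\langle N_1,N_2\rangle$ have image $N^3$ under $\delta_2$. Hence $P=\langle N_1,N_2\rangle W$, and passing to commutator subgroups gives $P=\langle N_1,N_2\rangle$.

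If $H$ is superperfect, then $\chi_2(H)=P$ is a perfect central extension of $H^3$. It splits by Lemma \ref{central}(1), so $W=1$.
\end{proof}

Finally, we quote a theorem of Schmidt \cite{Schmidt}; see also \cite[Theorem A]{DHJ}.

\begin{theorem}\label{AC}
Let $G$ be a finite non-solvable group in which every non-central element has an abelian centralizer. Then $G/Z(G)$ is isomorphic to $PSL_2(q)$ or $PGL_2(q)$ for some $q$.
\end{theorem}

\section{The construction for Lie algebras}

\subsection{Serre relations}
Let $V$ be as in Theorem \ref{T1}. As in \cite[Lemma 3.1]{Men}, we expand the relation $[(x+y)_i,(x+y)_j]=0$. It follows that $\chi_n(V)$ is the Lie algebra generated by $n$ copies of the vector space $V$, with the relations
\begin{equation}\label{polar}
[x_i,y_i]=0, \qquad [x_i,y_j]+[y_i,x_j]=0 \qquad (x,y\in V,\ i\neq j).
\end{equation}
These relations span a $\mf{gl}(V)$-invariant subspace of the free Lie algebra, so $\mf{gl}(V)$ acts on $\chi_n(V)$ by derivations.

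Identify $V$ with column vectors, and let $u$ be the last basis vector. Let $\mf t\subseteq\mf{gl}(V)$ consist of the strictly upper triangular matrices, with generators $E_k=E_{k,k+1}$. Recall that $\mf n$ is defined by generators $e_a$, one for each vertex, and the Serre relations \cite[Theorem 9.11]{Kac}. These are $[e_a,[e_a,e_b]]=0$ for adjacent vertices and $[e_a,e_b]=0$ otherwise.

\begin{prop}\label{serre}
There is an isomorphism $\mf n\to\chi_n(V)\rtimes\mf t$ such that $e_{a_k}\mapsto E_k$ and $e_{b_i}\mapsto u_i$.
\end{prop}

\begin{proof}
We have $E_ku=0$ for $k<m-1$ and $E_{m-1}^2u=0$. Also, each copy of $V$ is abelian, and $[u_i,u_j]=0$. So the Serre relations hold and the homomorphism exists.

We construct its inverse. For each $i$, the vertices $a_1,\dots,a_{m-1},b_i$ span a diagram of type $A_m$. Its positive part is $V\rtimes\mf t$, the algebra of strictly upper triangular matrices of size $m+1$. We obtain homomorphisms $\phi_i:V\rtimes \mf t\to\mf n$ with $\phi_i(E_k)=e_{a_k}$ and $\phi_i(u)=e_{b_i}$.

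For $i\neq j$, the map
\[S^2V\to\mf n,\qquad xy\mapsto[\phi_i(x),\phi_j(y)]+[\phi_i(y),\phi_j(x)]\]
is $\mf t$-equivariant and kills $u^2$. In characteristic $0$ the lowest weight vector $u^2$ generates $S^2V$ as a $\mf t$-module, so the map is zero. Thus the $\phi_i$ respect \eqref{polar} and define a homomorphism $\chi_n(V)\rtimes\mf t\to\mf n$. The two composites fix generating sets.
\end{proof}

The ideal $\chi_n(V)$ has finite codimension and is generated by the $u_i$. The algebra $\mf n$ is finite dimensional exactly when $\Gamma_{m,n}$ is a union of Dynkin diagrams. In the cases listed in Theorem \ref{T1}, the graph has type $nA_1$, $A_m$, $D_{m+1}$ or $D_4$. In all other cases $a_{m-1}$ has at least four neighbors. This proves Theorem \ref{T1}.

\subsection{Two modules of dimension eight}\label{modules}
Now let $F$ be any field, let $(m,n)$ be $(2,4)$ or $(3,3)$, and put $V=F^m$. Define
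\[M=V^*\oplus V\oplus Fu_1\oplus Fu_2\oplus Fu_3\oplus Fu_4 \quad\hbox{or}\quad M=V^*\oplus V\oplus Fu_1\oplus Fu_2,\]
respectively, where the $u_i$ are new symbols. We define operators $X_1(v),\dots,X_n(v)$ on $M$, depending linearly on $v\in V$. Below $\xi\in V^*$ and $y\in V$, and each operator is zero on the summands not mentioned. In both cases we put
\[X_i(v)\xi=\xi(v)u_i,\qquad X_i(v)u_j=v \qquad \hbox{for } \{i,j\}=\{1,2\}.\]
If $m=2$, we also put
\[X_i(v)y=\det(v,y)u_i,\qquad X_i(v)u_j=\det(v,\cdot)\in V^* \qquad \hbox{for } \{i,j\}=\{3,4\}.\]
If $m=3$, we put instead $X_3(v)y=\det(v,y,\cdot)\in V^*$.

\begin{lemma}\label{ops}
For all $v,w\in V$ and all $i,j$ we have
\[X_i(v)X_i(w)=0 \qquad\hbox{and}\qquad X_i(v)X_j(v)=X_j(v)X_i(v).\]
In particular, $M$ is a $\chi_n(V)$-module.
\end{lemma}

\begin{proof}
The image of $X_i(w)$ lies in summands killed by $X_i(v)$, which gives the first identity.

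Both products of $X_1(v)$ and $X_2(v)$ send $\xi$ to $\xi(v)v$ and kill the other summands. If $m=2$, both products of $X_3(v)$ and $X_4(v)$ send $y$ to $\det(v,y)\det(v,\cdot)$ and kill the other summands. If $i\leq 2<j$, both products are zero, because every term contains a determinant in which $v$ occurs twice.
\end{proof}

\section{Conditions that force \texorpdfstring{$\chi_n(H)$}{chi n(H)} to be infinite}

We detect elements of infinite order by their traces. If a matrix over $F[t_1,\dots,t_r]$ has finite order, then its trace is a sum of roots of unity, and so it is a constant polynomial.

\subsection{Affine representations}

\begin{prop}\label{cocycle}
Let $\lambda:H\to F^\times$ be a homomorphism, and let $c:H\to V=F^m$ satisfy $c(hk)=c(h)+\lambda(h)c(k)$. Suppose that $c(H)$ spans $V$.
\begin{enumerate}
\item If $m=2$, then $\chi_4(H)$ is infinite.
\item If $m=3$ and $\lambda$ is trivial, then $\chi_3(H)$ is infinite.
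\end{enumerate}
\end{prop}

\begin{proof}
Take $n$ and $M$ as in Section \ref{modules}, and let $R=F[t_1,\dots,t_n]$. On $M\otimes_F R$, consider the operators $x_i(v)=1+t_iX_i(v)$. By Lemma \ref{ops}, we have $x_i(v)x_i(w)=x_i(v+w)$, and $x_i(v)$ commutes with $x_j(v)$.

For $a\in F^\times$, let $\tau_i(a)$ be the $F$-linear operator induced by the substitution $t_i\mapsto at_i$. These operators commute with each other. Moreover, $\tau_i(a)$ conjugates $x_i(v)$ to $x_i(av)$ and commutes with $x_j(v)$ for $j\neq i$. It follows that
\[h_i\mapsto x_i(c(h))\,\tau_i(\lambda(h))\]
defines an action of $\chi_n(H)$ on $M\otimes_F R$.

Choose $h,k\in H$ such that $v=c(h)$ and $w=c(k)$ are linearly independent. The operators $\tau_i$ cancel in the commutator $[h_1,k_2]$, and every product of three of the operators $X_1(v),X_2(w)$ is zero. Hence $[h_1,k_2]$ acts as $1+t_1t_2Y$, where $Y=X_1(v)X_2(w)-X_2(w)X_1(v)$. Explicitly,
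\[Y\xi=\xi(w)v-\xi(v)w \quad\hbox{for }\xi\in V^*, \qquad YV=0.\]

Suppose that $m=2$. In the same way, $[h_3,k_4]$ acts as $1+t_3t_4Y'$, where
\[Y'y=\det(w,y)\det(v,\cdot)-\det(v,y)\det(w,\cdot) \quad\hbox{for } y\in V, \qquad Y'V^*=0.\]
Put $\xi=\det(v,\cdot)$ and $d=\det(v,w)\neq0$. Then $Y\xi=dv$ and $Y'v=-d\xi$. So $[h_1,k_2][h_3,k_4]$ acts $R$-linearly on $Rv\oplus R\xi$, with trace $2-d^2t_1t_2t_3t_4$. It therefore has infinite order.

Suppose that $m=3$ and $\lambda$ is trivial. Choose $l\in H$ such that $z=c(l)$ satisfies $d=\det(z,v,w)\neq0$, and put $\xi=\det(z,v,\cdot)$. Then $Y\xi=dv$ and $X_3(z)v=\xi$. So $[h_1,k_2]l_3$ acts on $Rv\oplus R\xi$ with trace $2+dt_1t_2t_3$, and it has infinite order.
\end{proof}

\begin{lemma}\label{exists}
If $H$ is finite and $H/H''$ is not cyclic, then there are $F$, $\lambda$ and $c$ as in Proposition \ref{cocycle}(1).
\end{lemma}

\begin{proof}
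If $H/H'$ is not cyclic, take $\lambda$ trivial and let $c$ be a surjection $H\to\mathbb F_p^2$.

Otherwise $H'\neq H''$, so $H$ has a quotient $Q$ in which $Q'$ is an abelian minimal normal subgroup. Let $g$ generate $Q$ modulo $Q'$. As an irreducible module for $\langle g\rangle$, the group $Q'$ is the additive group of a finite field $F$, on which $g$ acts as multiplication by some $\zeta$. Since $Q$ is not abelian, $\zeta\neq1$. Hence $Q'\cap\langle g\rangle=1$ and $Q=F\rtimes\langle g\rangle$. For $b\in F$ put
\[\lambda(bg^r)=\zeta^r,\qquad c(bg^r)=(b,1-\zeta^r).\]
Both coordinates of $c$ satisfy the cocycle identity, and the image of $c$ contains $(1,0)$ and $(0,1-\zeta)$. Now compose with $H\to Q$.
\end{proof}

This completes the proof of Theorem \ref{T2}.

\subsection{Irreducible representations of degree two}
The next representation was suggested by the fixed algebra of the Chevalley involution in type $\tilde D_4$; see Berman \cite{Berman} for these algebras. The verification is direct and does not use this connection.

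Let $F$ be a field and let $S\leq SL_2(F)$. For $h\in S$, consider the commuting operators $A_h=h\otimes1$ and $B_h=1\otimes h$ on $F^2\otimes F^2$. Over $F[s]$, the matrices
\[e=\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad f=\begin{pmatrix}0&0\\s&1\end{pmatrix}\]
are idempotents of trace $1$, and $\tr(ef)=s$.

\begin{lemma}\label{rep}
There is a homomorphism $\sigma:\chi_3(S)\to GL_8(F[s])$ given by
\begin{align*}
\sigma(h_1)&=A_h\otimes1,\\
\sigma(h_2)&=A_h\otimes e+B_h\otimes(1-e),\\
\sigma(h_3)&=A_hB_h\otimes f+1\otimes(1-f).
\end{align*}
For $g,h,k\in S$, the coefficient of $s$ in $\tr\sigma(g_1h_2k_3)$ is $\tr\big(g(h^{-1}-k^{-1}h^{-1}k)\big)$.
\end{lemma}

\begin{proof}
Each formula defines a homomorphism on $S$, and $\sigma(h_1)$ commutes with $\sigma(h_2)$ and $\sigma(h_3)$. Write
\[\sigma(h_2)=B_h\otimes1+(A_h-B_h)\otimes e,\qquad \sigma(h_3)=1+(A_hB_h-1)\otimes f.\]
The additive commutator of these two matrices is $(A_h-B_h)(A_hB_h-1)\otimes(ef-fe)$. It vanishes, because $h+h^{-1}=\tr(h)$ gives
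\[(A_h-B_h)(A_hB_h-1)=A_hB_h\,(A_h+A_h^{-1}-B_h-B_h^{-1})=0.\]

The coefficient of $s$ in $\tr\sigma(g_1h_2k_3)$ is the trace of $A_g(A_h-B_h)(A_kB_k-1)$. This equals $\tr(gT)$, where
\[T=\tr(k)\,hk-2h-\tr(hk)\,k+\tr(h).\]
Substituting
\[\tr(k)\,hk=hk^2+h,\qquad \tr(hk)\,k=hk^2+k^{-1}h^{-1}k,\qquad \tr(h)=h+h^{-1},\]
we get $T=h^{-1}-k^{-1}h^{-1}k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that $n=3$ and $H\leq PGL_2(F)$. The preimage $S$ of $H$ in $SL_2(F)$ is irreducible, so it spans the algebra of $2\times2$ matrices by Burnside's theorem. Choose $h,k\in S$ that do not commute. The trace form is non-degenerate, so there is $g\in S$ for which the coefficient in Lemma \ref{rep} is non-zero. Then $\sigma(g_1h_2k_3)$ has infinite order.

The three copies of $-1\in S$ are sent by $\sigma$ to the scalars $-1$, $-1$ and $1$. Thus $\sigma$ induces a homomorphism $\chi_3(H)\to GL_8(F[s])/\{\pm1\}$ with infinite image.
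\end{proof}

\section{Finiteness of \texorpdfstring{$\chi_n(H)$}{chi n(H)}}

We say that a family of $n$ homomorphisms $H\to G$, written $h\mapsto h_i$, \emph{splits} if there are homomorphisms $\mu_I:H\to G$ with pairwise commuting images such that
\[h_i=\prod_{I\ni i}\mu_I(h)\]
for all $h$ and $i$. Here $I$ runs over the non-empty subsets of $\{1,\dots,n\}$. Equivalently, the family factors through $\delta_n$.

For a split pair $h\mapsto h_i$, $h\mapsto h_j$, we write
\[h_i=h_{ij}\,h_{i\bar j},\qquad h_j=h_{ij}\,h_{j\bar i},\qquad h_{ij}=h_{ji},\]
and we denote the three commuting images by $H_{ij}$, $H_{i\bar j}$ and $H_{j\bar i}$. Then
\begin{equation}\label{rules}
[x_i,y_j]=[x,y]_{ij},\qquad g_jx_{ij}g_j^{-1}=(gxg^{-1})_{ij},\qquad [g_j,x_{i\bar j}]=1.
\end{equation}
If $H$ is perfect, the first formula shows that the splitting is unique. If $H$ is superperfect, every weakly commuting pair splits, by Lemma \ref{two}.

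\subsection{Reduction to three copies}
Call a superperfect group $H$ \emph{rigid} if $[H_{13},H_{2\bar3}]=1$ in $\chi_3(H)$. The same relation then holds for any three pairwise weakly commuting homomorphisms from $H$ to any group.

\begin{prop}\label{reduction}
If $H$ is rigid, then $\delta_n:\chi_n(H)\to H^{2^n-1}$ is an isomorphism for all $n$.
\end{prop}

\begin{proof}
We show by induction on $n$ that every family of $n$ pairwise weakly commuting homomorphisms $H\to G$ splits. For $G=\chi_n(H)$ this gives a left inverse of $\delta_n$, and Lemma \ref{onto} finishes the proof.

The claim is known for $n\leq2$. Let $n\geq3$, and assume that the images generate $G$. Put
\[P_0=\langle H_{in}: i<n\rangle,\qquad P=\langle P_0,H_n\rangle,\qquad Q=\langle H_{i\bar n}: i<n\rangle.\]
By \eqref{rules} and rigidity, $[P,Q]=1$. Thus $G=PQ$, and $Z=P\cap Q$ is central.

It is enough to find a splitting modulo $Z$. Indeed, by Lemma \ref{central}(1), the resulting homomorphism $H^{2^n-1}\to G/Z$ lifts to $G$. The lift sends $\delta_n(h_i)$ to $h_i$, by uniqueness of lifts from $H$. So we may assume that $G=P\times Q$.

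Projecting to the two factors, we see that the maps $h\mapsto h_{in}$, for $i<n$, weakly commute in pairs, and so do the maps $h\mapsto h_{i\bar n}$. By induction we can write
\[h_{in}=\prod_{I\ni i}\mu_I(h),\qquad h_{i\bar n}=\prod_{I\ni i}\nu_I(h),\]
where $I$ runs over the non-empty subsets of $\{1,\dots,n-1\}$, with $\mu_I(H)\leq P_0$ and $\nu_I(H)\leq Q$.

Let $\pi(g)=\prod_I\mu_I(g)$. Both $\pi(g)$ and $g_n$ conjugate $h_{in}$ to $(ghg^{-1})_{in}$. Hence $\mu_\emptyset(g)=\pi(g)^{-1}g_n$ centralizes $P_0$. In particular it centralizes $\pi(H)$, so $\mu_\emptyset:H\to P$ is a homomorphism. Attach $\nu_I$ to the subset $I$, and attach $\mu_I$ to $I\cup\{n\}$, now allowing $I=\emptyset$ in the latter case. This is a splitting of the original family.
\end{proof}

\subsection{Non-abelian centralizers}

\begin{lemma}\label{key}
Let $H$ be perfect, and consider three homomorphisms $H\to G$ such that each pair splits. Let $y\in H$, let $x\in C_H(y)'$, and let $\{i,j,k\}=\{1,2,3\}$.
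\begin{enumerate}
\item The elements $x_{ik}$ and $y_j$ commute.
\item If each of $x$ and $y$ normally generates $H$, then $[H_{ik},H_{j\bar k}]=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c,c'\in C_H(y)$. By \eqref{rules}, both $c_i$ and $c'_k$ commute with $y_j$. Hence so does $[c_i,c_k']=[c,c']_{ik}$. This proves (1).

For $g\in H$, apply (1) to $gxg^{-1}$ and $gyg^{-1}$, and conjugate the result by $g_k^{-1}$. By \eqref{rules}, we find that $x_{ik}$ commutes with
\[g_k^{-1}(gyg^{-1})_j\,g_k=y_{jk}\,(gyg^{-1})_{j\bar k}.\]
It also commutes with $y_j=y_{jk}\,y_{j\bar k}$, and therefore with $(y^{-1}gyg^{-1})_{j\bar k}$.

The elements $y^{-1}gyg^{-1}$ generate a normal subgroup of $H$, modulo which $y$ is central. The quotient is normally generated by $y$, so it is abelian, and hence trivial. Thus $x_{ik}$ centralizes $H_{j\bar k}$.

Conjugation by $H_k$ fixes $H_{j\bar k}$ pointwise and moves $x_{ik}$ through its conjugacy class in $H_{ik}$. This class generates $H_{ik}$, which proves (2).
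\end{proof}

A non-abelian centralizer in a simple group need not lift to one in its universal central extension. The next proof gets around this by choosing a suitable intermediate extension.

\begin{prop}\label{rigid}
Let $H$ be a finite superperfect quasisimple group such that $H/Z(H)$ is not isomorphic to any $PSL_2(q)$. Then $H$ is rigid.
\end{prop}

\begin{proof}
The group $G=\chi_3(H)$ is perfect, so $\bar G=G/Z(G)$ has trivial center. For $z\in Z(H)$, each $z_i$ is central in $G$, by \eqref{rules}. Put
\[Z_0=\{z\in Z(H): z_{ij}\in Z(G)\hbox{ for all }i\neq j\},\qquad \bar H=H/Z_0.\]
The maps $h\mapsto h_i$, $h\mapsto h_{ij}$ and $h\mapsto h_{i\bar j}$ from $H$ to $\bar G$ all kill $Z_0$. So we have three homomorphisms $\bar H\to\bar G$, and each pair splits.

The group $\bar H$ is quasisimple, with center $Z(H)/Z_0$. By Theorem \ref{AC}, there are a non-central element $y\in\bar H$ and a non-trivial element $x\in C_{\bar H}(y)'$. Every non-central element of a quasisimple group normally generates it, so this applies to $y$.

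We claim that $x$ is not central. Suppose that it is. Then $x$ lies in $C_{\bar H}(y')'$ for every conjugate $y'$ of $y$. For $\{i,j,k\}=\{1,2,3\}$, Lemma \ref{key}(1) shows that $x_{ik}$ centralizes $\bar H_j$. By \eqref{rules}, it also centralizes $\bar H_i$ and $\bar H_k$. So $x_{ik}\in Z(\bar G)=1$ for all $i\neq k$. By the definition of $Z_0$ this means that $x=1$, a contradiction.

Thus $x$ normally generates $\bar H$ as well. Lemma \ref{key}(2) gives $[H_{13},H_{2\bar3}]\leq Z(G)$, and Lemma \ref{central}(3) gives $[H_{13},H_{2\bar3}]=1$.
\end{proof}

\subsection{The Schur multiplier}

\begin{proof}[Proof of Theorem \ref{T4}]
If $H/Z(H)\simeq PSL_2(q)$, apply Theorem \ref{T3} over the algebraic closure of $\mathbb F_q$.

Otherwise write $H=\tilde H/A$, with $A=H_2(H;\mathbb Z)$. Propositions \ref{rigid} and \ref{reduction} identify $\chi_n(\tilde H)$ with $\tilde H^{2^n-1}$. Now $\chi_n(H)$ is the quotient of this group by the central subgroup $B$ generated by the elements $\delta_n(z_i)$, for $z\in A$ and $1 \leq i \leq n$. So the kernel of $\chi_n(H)\to H^{2^n-1}$ is the central subgroup $A^{2^n-1}/B$.

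Projection to the coordinates $\{1\},\dots,\{n\}$ maps $B$ isomorphically onto $A^n$. Hence $A^{2^n-1}/B\simeq A^{2^n-n-1}$.
\end{proof}

\subsection{Extensions}

\begin{prop}\label{cyclic}
Let $H$ be finite, with $N=H'$ perfect and $H/N$ cyclic. If $\chi_n(N)$ is finite, then so is $\chi_n(H)$.
\end{prop}

\begin{proof}
By Lemma \ref{two}, the conjugates of $N_i$ by elements of $H_j$ lie in $\langle N_i,N_j\rangle$. So $\langle N_1,\dots,N_n\rangle$ is normal in $\chi_n(H)$. It is an image of $\chi_n(N)$, and the quotient by it is $\chi_n(H/N)=(H/N)^n$.
\end{proof}

Corollary \ref{C5} follows. Rigidity also passes to normal closures.

\begin{prop}\label{closure}
Suppose that $H$ is the normal closure of a finite quasisimple subgroup $T$, and that $T/Z(T)$ is not isomorphic to any $PSL_2(q)$. Then $H$ is perfect and $\tilde H$ is rigid. In particular, if $H$ is finite, then $\chi_n(H)$ is finite for all $n$.
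\end{prop}

\begin{proof}
The group $H$ is generated by perfect subgroups, so it is perfect. Lift $\tilde T\to H$ to $\tilde H$, and let $S$ be any conjugate of the image. The normal closure of $S$ supplements the center of the perfect group $\tilde H$, so it equals $\tilde H$.

Since $\tilde T$ is rigid and splittings of pairs are unique, $[S_{13},S_{2\bar3}]=1$ in $\chi_3(\tilde H)$. Conjugating by $\tilde H_3$ gives $[\tilde H_{13},S_{2\bar3}]=1$. The conjugates $S$ generate $\tilde H$, so $\tilde H$ is rigid. The last assertion follows from Proposition \ref{reduction}.
\end{proof}

\section{Examples}

\subsection{Abelian groups}
For finite abelian groups we can treat every $n$. The case $n\leq 2$ is covered by Sidki's finiteness theorem.

\begin{prop}
Let $H$ be a finite non-cyclic abelian group and let $n\geq3$. Then $\chi_n(H)$ is finite if and only if $n=3$, the group $H$ is $2$-generated, and its Sylow $2$-subgroup is cyclic.
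\end{prop}

\begin{proof}
By Theorem \ref{T2} we may assume that $n=3$. If $H$ maps onto $C_p^3$, then $\chi_3(H)$ is infinite by Proposition \ref{cocycle}(2). If $H$ maps onto $C_2\times C_2$, then it is infinite by \cite[Theorem D(ii)]{SRO}, or by Theorem \ref{T3}.

In the remaining case, let $a,b\in H$ have coprime orders. Both are powers of $ab$, so $[a_i,b_j]=1$. Hence $\chi_3(H)$ is the direct product of the groups $\chi_3(P)$, where $P$ runs over the Sylow subgroups. Each $P$ is cyclic, or $2$-generated of odd order. In the latter case $\chi_3(P)$ is finite by \cite[Theorem D(i)]{SRO}.
\end{proof}

\subsection{Alternating and symmetric groups}
Let $n\geq3$. The groups $A_4$, $A_5$ and $A_6$ are isomorphic to $PSL_2(3)$, $PSL_2(5)$ and $PSL_2(9)$. Thus $\chi_n(A_m)$ is infinite exactly when $m\in\{4,5,6\}$. For $m\geq8$ the Schur multiplier of $A_m$ has order $2$, so
\[|\chi_n(A_m)|=(m!/2)^{2^n-1}\,2^{2^n-n-1}.\]
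The groups $S_3$, $S_4$ and $S_5$ are isomorphic to $PGL_2(q)$ for $q=2,3,5$. So $\chi_n(S_m)$ is infinite for $m\in\{3,4,5\}$. It is finite for $m\geq7$, by Corollary \ref{C5}.

\subsection{Linear and affine groups}
Let $m\geq3$ and $(m,q)\neq(3,2)$. By Theorem \ref{T4} and Propositions \ref{cyclic} and \ref{closure}, the group $\chi_n(H)$ is finite for all $n$ when $H$ is one of
\[SL_m(q),\qquad GL_m(q),\qquad \mathbb F_q^m\rtimes SL_m(q),\qquad \mathbb F_q^m\rtimes GL_m(q).\]

\begin{rem}
If $H$ is finite and rigid, Proposition \ref{reduction} presents $H^{2^n-1}$ with $O(n)$ generators and $O(n^2)$ relators. Short presentations of direct powers of general superperfect groups were studied by Bridson \cite{Bridson}.
\end{rem}

\section{Remarks about arbitrary finite groups}

The two sources of infinite examples can be described together.

\begin{prop}
Let $H$ be a finite group and let $n\geq4$. If $H$ has a non-cyclic image in $PGL_2(F)$ for some field $F$, then $\chi_n(H)$ is infinite. The converse holds if $H$ is solvable or quasisimple.
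\end{prop}

\begin{proof}
We may take $F$ algebraically closed. If the image fixes a point of the projective line, then it is metabelian and Theorem \ref{T2} applies. Otherwise Theorem \ref{T3} applies.

For solvable $H$, the proof of Lemma \ref{exists} shows that a non-cyclic $H$ maps onto $C_p\times C_p$ or onto a non-abelian group $F\rtimes\langle\zeta\rangle$. Both are groups of affine transformations of a line. For quasisimple $H$, the converse is Theorem \ref{T4}.
\end{proof}

We do not know whether the converse holds for all finite groups. By Theorem \ref{T2}, only groups with $H'$ perfect and $H/H'$ cyclic need to be considered. Our results do not cover $S_6$, for example, nor general non-split extensions of simple groups, in which commuting pairs need not lift.

\end{document}
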